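\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\APX}{\mathsf{APX}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\asc}{\operatorname{asc}}
\newcommand{\ch}{\operatorname{ch}}

\title{A Tight Linear Lower Bound for Network Design\\ Under Non-Uniform Edge Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
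If every edge of a network can fail, Jain's algorithm finds a $2$-approximate survivable network for any number of failures. If only some edges can fail, the known ratios for general terminal pairs grow at least linearly with the number $q$ of failures. We prove that this growth is necessary. For all fixed $p\ge1$ and $q\ge2$, the $(p,q)$-Flexible Network Design problem in undirected graphs cannot be approximated within $(q+1)/2-\eps$ unless $\NP=\RP$. For $p=1$ this matches the known upper bound up to a factor of $4$. It also shows that the best ratio for Capacitated Survivable Network Design with requirements at most $k$ is $\Theta(k)$. For $(p,q)$-Steiner-Connectivity Preservation, where edges of an existing network are protected, we prove a lower bound of $\Omega(\sqrt{q/\log q})$. All bounds hold for constant parameters, unit costs and a common root. They follow from a new gap theorem for isolating cuts, which we derive from the hardness of binary constraint satisfaction over large alphabets.
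\end{abstract}

\section{Introduction}
\label{sec:intro}

The links of a communication or supply network are rarely equally reliable. Some are exposed, while others are shielded well enough that their failure can be ignored. A designer can then choose between a few reliable links and many unreliable ones. We ask how much harder this choice makes it to find a cheap network.

The benchmark is Survivable Network Design (SND), in which all edges are alike. Given an undirected graph with edge costs and terminal pairs, one seeks a cheapest subgraph with a prescribed number of edge-disjoint paths for each pair. Jain's iterative rounding algorithm~\cite{Jain} has ratio $2$, however large the requirements are.

Two models of non-uniform failures have been studied recently. In \emph{$(p,q)$-Flexible Network Design} ($(p,q)$-FND)~\cite{AHM,AHMS,BCHI,CJ}, each edge is safe or unsafe. We buy a cheapest subgraph in which every terminal pair keeps $p$ edge-disjoint paths after any $q$ unsafe edges fail. In \emph{$(p,q)$-Steiner-Connectivity Preservation} ($(p,q)$-SCP), introduced by Hommelsheim, Liu, Megow and Zhang~\cite{HLMZ}, the whole graph is already built. We pay to protect edges, so that every terminal pair keeps $p$ edge-disjoint paths after any $q$ unprotected edges fail. For $p=1$, both models reduce to \emph{Capacitated SND}. There, edges have integer capacities and can be bought at most once, and each pair requires a flow of a given value.

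For general terminal pairs, the known guarantees are far from Jain's. Capacitated SND with requirements at most $k$ has a $2k$-approximation: replace each edge by at most $k$ parallel copies and run Jain's algorithm. This gives ratio $2(q+1)$ for $(1,q)$-FND; see~\cite{BCHI,CJ}. For $(p,q)$-SCP, the ratios in~\cite{HLMZ} are $q$ if $p=1$ or $q$ is constant, and $\bigO((p+q)\log p)$ if $p$ is constant.

The two extreme cases suggest that much more might be possible. If all vertex pairs are terminal pairs, then $(1,q)$-SCP and $(1,q)$-FND have ratios that do not depend on $q$~\cite{BCGI,BCKS}. If there is one terminal pair, both are solvable in polynomial time for every fixed $q$~\cite{AENYZ,ZTX}. This raises the question whether some analogue of Jain's theorem holds for non-uniform failures, or at least whether a ratio of $o(q)$ is attainable.

\subsection{Our Contribution}

For Flexible Network Design we answer both questions in the negative. Call an instance \emph{rooted} if one vertex belongs to all terminal pairs. All lower bounds below also apply to randomized algorithms.

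\begin{restatable}{theorem}{thmfnd}\label{thm:fnd}
Fix $p\ge1$, $q\ge2$ and $\eps>0$. Unless $\NP=\RP$, there is no polynomial-time $\bigl(\frac{q+1}{2}-\eps\bigr)$-approximation algorithm for $(p,q)$-Flexible Network Design. This holds for rooted instances on simple undirected graphs with unit costs. It remains true if the cost of the output is compared with the optimum for $q'$ failures, for any fixed $q'\ge q$.
\end{restatable}

Thus the factor $2$ is out of reach already for four failures. Giving the safe edges capacity $k=q+1$ and the unsafe edges capacity $1$ turns $(1,q)$-FND into Capacitated SND with requirement $k$. Together with the upper bounds above, this determines the approximability of both problems up to a factor of $4$.

\begin{corollary}\label{cor:tight}
Suppose $\NP\ne\RP$ and fix $k\ge3$. For Capacitated SND in undirected graphs with requirements at most $k$, the infimum of the ratios achievable in polynomial time lies between $k/2$ and $2k$. The same holds for $(1,k-1)$-FND.
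\end{corollary}

Connectivity Preservation leaves a reduction less freedom. Every edge that we offer for protection is present even if it is not chosen, so offering many choices destroys the small cuts. We obtain a polynomial lower bound nonetheless. For undirected graphs, \cite{HLMZ} showed $\APX$-hardness of $(1,q)$-SCP when $q$ is part of the input.

\begin{restatable}{theorem}{thmscp}\label{thm:scp}
There are absolute constants $\alpha>0$ and $q_0$ such that the following holds for all fixed $p\ge1$ and $q\ge q_0$. Unless $\NP=\RP$, there is no polynomial-time $\alpha\sqrt{q/\log q}$-approximation algorithm for $(p,q)$-Steiner-Connectivity Preservation. This holds for rooted instances on simple undirected graphs with unit costs.
\end{restatable}

Theorem~\ref{thm:scp} does not match the upper bound $q$, and we leave that gap open.

The starting point of both reductions is simple. Each terminal can buy a safe edge to any of several \emph{label} vertices. One good label should give it $k=q+1$ disjoint routes over cheap unsafe edges. If no good labeling exists, it should need about $k/2$ labels. The difficulty is that the graph is undirected and the unsafe edges are nearly free. A route can pass through many labels that nobody has bought and then end at any other terminal. So it is not enough to bound the number of satisfied constraints. We must control all subgraphs whose size is a large multiple of the number of terminals.

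We do this in Theorem~\ref{thm:gap}. It states that, in the no-case, any set $Q$ of vertices in such a subgraph can be isolated from one another by cuts of total size about $2|Q|$, as in a forest, once a few terminals are discarded. The graph is a random sparse blow-up of a constraint satisfaction instance. Its subgraphs need \emph{not} be close to forests, since a solution may buy all labels of a few variables and so create a dense core. We handle this with a height function on the variables, which is large on the core and zero at almost all terminals. A counting argument shows that the connected components of a solution can climb to the core only about twice each on average. This is exactly the amount that the bound $2|Q|$ can absorb.

\subsection{Related Work}

Flexible connectivity was introduced for the global case by Adjiashvili, Hommelsheim and M\"uhlenthaler~\cite{AHM}, and was studied for a single pair in~\cite{AHMS}. For the global case we refer to~\cite{BCHI,BCGI,BCKS} and to the $\bigO(\log n)$-approximation for all $p$ and $q$ by Ibrahimpur and V\'egh~\cite{IV}. Zhao, Tao and Xiao~\cite{ZTX} solve the single-pair problem exactly for all fixed $p$ and $q$, even in directed graphs. For general pairs, Chekuri and Jain~\cite{CJ} give an $\tilde{\bigO}(q(p+q)\log^2n)$-approximation in time $n^{\bigO(p+q)}$. They conjecture that a constant ratio is possible for fixed $p$ and $q$. By Theorem~\ref{thm:fnd}, such a constant is at least $(q+1)/2$. Special cases of Connectivity Preservation were considered by Bienstock and Diaz~\cite{BD} and by Abbas et al.~\cite{ALVK}.

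Strong lower bounds are known for a single pair when the requirement grows with the instance. These concern directed graphs~\cite{OSZ,AHMS,HLMZ}, or Capacitated SND in undirected graphs~\cite{CCKK,CKLN}. The closest is the Label Cover hardness of Chakrabarty, Krishnaswamy, Li and Narayanan~\cite{CKLN}. These bounds are far below linear in the requirement, and by~\cite{ZTX} a single pair cannot give any hardness for constant requirements.

Our source of hardness is a theorem of Manurangsi, Nakkiran and Trevisan~\cite{MNT}, which builds on~\cite{KKMO} and is unconditional by the $2$-to-$2$ Games Theorem~\cite{KMS}. Random sparsification of constraint graphs is a known tool. Laekhanukit~\cite{Lae} used it to prove $k^{\Omega(1)}$-hardness for directed and vertex-connectivity problems. Lee and Manurangsi~\cite{LM} and Minzer and Zheng~\cite{MZ} used it to prove hardness close to $d/2$ for constraint graphs of degree $d$. Andrews~\cite{And} and Dinitz, Kortsarz and Raz~\cite{DKR} used randomness and large girth to rule out unintended short routes. We sample edges between individual labels rather than whole constraints. Girth alone does not suffice for us, because a route may end at any terminal.

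\section{Preliminaries: Notation, Cut Formulation, Source of Hardness}
\label{sec:prelim}

\textbf{Graph notation.\ }
For an edge set $F$ and a vertex set $S$, let $\delta_F(S)$ be the set of edges of $F$ that join $S$ to its complement. Let $V(F)$ be the set of endpoints of $F$, and let $c(F)$ be its cost. In our instances the terminal pairs are $(s,t_1),\dots,(s,t_n)$. A set $S$ is \emph{terminal-separating} if it contains some $t_i$ but not $s$.

\medskip\noindent
\textbf{Cut formulation.\ }
Menger's theorem gives the following standard description; see~\cite{BCHI,HLMZ}.

\begin{proposition}\label{prop:cut}
Consider a rooted instance with edge set $E$, and let $X\subseteq E$.
\begin{itemize}
\item[(i)] $X$ is feasible for $(p,q)$-FND if and only if, for every terminal-separating $S$, the set $\delta_X(S)$ contains at least $p$ safe edges or at least $p+q$ edges.
\item[(ii)] $X$ is feasible for $(p,q)$-SCP if and only if $|\delta_X(S)|\ge p$ or $|\delta_E(S)|\ge p+q$ for every terminal-separating $S$.
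\end{itemize}
\end{proposition}

Our constructions use parallel edges and polynomially bounded positive costs with a constant common denominator. To obtain simple graphs with unit costs, scale the costs to even integers. Then replace each edge of cost $j$ by a path of $j$ edges, which in FND are of the same kind as the original edge. A path is useful only if it is bought or protected entirely, and a failure on the path acts as a failure of the original edge. So the scaled optimum is preserved for all $p$ and $q$. We apply this step at the end of both reductions without further mention.

\medskip\noindent
\textbf{Source of hardness.\ }
An instance of Max 2-CSP over $[R]=\{1,\dots,R\}$ has a set $\U$ of variables and a set of constraints with nonnegative weights of total at most $1$. Each constraint involves two distinct variables and accepts a set of label pairs. The value $\val$ is the largest weight satisfied by a labeling $\sigma\colon\U\to[R]$.

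\begin{theorem}[follows from \cite{MNT,KMS}]\label{thm:csp}
There is an integer $c_0\ge1$ such that, for every sufficiently large $R$, it is $\NP$-hard to distinguish Max 2-CSP instances over $[R]$ with $\val\ge1/(c_0\ln R)$ from those with $\val\le c_0/R$.
\end{theorem}

This is the two-query case of the verifier in~\cite[Section~3.3]{MNT}. That verifier needs the hardness of Unique Games with some fixed positive completeness and arbitrarily small soundness, which holds by~\cite{KMS}. Constraints that query the same variable twice cause no difficulty. Their optimum is easy to compute, and either it exceeds $c_0/R$, or they can be deleted at the price of doubling $c_0$.

We need a version in which each label has few compatible labels in each constraint. For a symmetric matrix $W$ indexed by $\U\times[R]$ and a vector $h\ge0$, write
\[
W(h)=h^{\top}Wh\qquad\text{and}\qquad\|h\|=\max_{u\in\U}\sum_{a\in[R]}h(u,a).
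\]
Let $\one_\sigma$ be the indicator vector of $\{(u,\sigma(u)) : u\in\U\}$.

\begin{lemma}\label{lem:normal}
There is a constant $c_1$ such that the following problem is $\NP$-hard for every sufficiently large $R$. The input consists of nonnegative symmetric matrices $\mu$ and $W$, indexed by $\U$ and $\U\times[R]$, where $\mu$ has zero diagonal and
\begin{equation}\label{eq:normal}
\sum_{u,v\in\U}\mu(u,v)\le\frac14,\qquad \sum_{b\in[R]}W(ua,vb)\le\mu(u,v)\quad\text{for all }u,v,a.
\end{equation}
The task is to distinguish two cases.
\begin{itemize}
\item[] \textup{Yes:} $W(\one_\sigma)\ge1/(c_1\ln^2R)$ for some labeling $\sigma$.
\item[] \textup{No:} $W(h)\le\|h\|^2/R$ for all $h\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Take an instance from Theorem~\ref{thm:csp}. Let $W_0(ua,vb)$ be the weight of the constraints on $\{u,v\}$ that accept label $a$ for $u$ and label $b$ for $v$. If $\|h\|\le1$, we can label the variables independently so that $u$ receives $a$ with probability at least $h(u,a)$. The expected satisfied weight is then at least $W_0(h)/2$. By scaling,
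\begin{equation}\label{eq:round}
W_0(h)\le2\val\cdot\|h\|^2\qquad\text{for all }h\ge0.
\end{equation}

Let $\omega(u)$ be the largest row sum of $W_0$ among the rows $(u,a)$, and let $\sigma_0(u)$ be a label that attains it. Let $h$ be the average of $\one_{\sigma_0}$ and the constant vector $1/R$. Then $\|h\|=1$ and $W_0(h)\ge\sum_u\omega(u)/(2R)$. If $\sum_u\omega(u)>4c_0$, then \eqref{eq:round} gives $\val>c_0/R$, and we output a fixed yes-instance. So assume $\sum_u\omega(u)\le4c_0$.

Put $J=\lceil8c_0^2\ln R\rceil$. From each constraint, remove every accepted pair in which one of the two labels has more than $J$ partners in that constraint. The weight satisfied by any labeling drops by at most $\sum_u\omega(u)/J\le1/(2c_0\ln R)$. Let $W_1$ be the matrix of the pruned instance. Put $W=W_1/(8J)$, and let $\mu(u,v)$ be one eighth of the total weight of the constraints on $\{u,v\}$. Then \eqref{eq:normal} holds. In the yes-case, some $\sigma$ has $W(\one_\sigma)\ge1/(8Jc_0\ln R)$. In the no-case, \eqref{eq:round} gives $W(h)\le2c_0\|h\|^2/(8JR)\le\|h\|^2/R$.
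\end{proof}

\section{A Gap Theorem for Isolating Cuts}
\label{sec:gap}

In this section we prove the statement from which both lower bounds follow.

\begin{theorem}\label{thm:gap}
Fix $\eps\in(0,1]$, and let $D$ be an integer that is sufficiently large in terms of $\eps$. There is a randomized polynomial-time reduction from an $\NP$-hard problem with the following properties. It outputs a simple graph $H=(V,E_H)$ of maximum degree at most $D^{42}$, and a partition of $V$ into blocks $V_1,\dots,V_n$ of common size $\rho=D^{\bigO(D/\eps)}$. In each of the two cases, the corresponding statement holds with probability at least $9/10$.
\begin{itemize}
\item[] \textup{Yes:} There is a set $A\subseteq V$ with $|A|\le n/D^2$ such that all but at most $n/D^2$ blocks contain a vertex with at least $D$ neighbors in $A$.
\item[] \textup{No:} For all $Q\subseteq V$ and $F\subseteq E_H$ with $|F|\le D^3n$, one can discard at most $\eps n$ blocks so that the following holds. If $Q'$ is the part of $Q$ in the remaining blocks, then there are pairwise disjoint sets $S_x\subseteq V$, $x\in Q'$, with $S_x\cap Q=\{x\}$ and
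\begin{equation}\label{eq:isolate}
\sum_{x\in Q'}|\delta_F(S_x)|\le(2+\eps)|Q|+\frac{|F|}{D}+\eps n.
\end{equation}
\end{itemize}
\end{theorem}

We use the constants
\[
R=D^{\lceil300/\eps\rceil D},\qquad P=D^4,\qquad K=D^{14},\qquad\rho=PR,
\]
and start from an instance $(\mu,W)$ of Lemma~\ref{lem:normal}. Since $D$ is large, in the yes-case we have $W(\one_\sigma)\ge D^{-3}$. Let $n$ be $|\U|$ times a sufficiently large integer constant, depending on $D$ and $\eps$, and let $N=Pn$. By \eqref{eq:normal} we can choose integers $N_u$ with sum $N$ such that
\begin{equation}\label{eq:nu}
\nu(u):=\frac{N_u}{N}\ \ge\ \sum_v\mu(u,v)+\frac1{4|\U|}\qquad\text{for all }u\in\U.
\end{equation}

\medskip\noindent
\textbf{Construction 1.\ }
Create $N$ \emph{cells}, of which $N_u$ have \emph{type} $u$. Each cell consists of $R$ vertices, one for each label, and these vertices inherit its type. For a vertex $x$ of type $u$ and label $a$, and a vertex $y$ of type $v$ and label $b$, put
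\[
\pi_{xy}=\frac{KN\cdot W(ua,vb)}{N_uN_v}.
\]
Let $H_0$ contain each edge $xy$ independently with probability $\pi_{xy}$. Obtain $H$ by deleting all edges incident with a vertex whose degree in $H_0$ exceeds $K^3=D^{42}$. Finally, and independently of the edges, split the cells uniformly at random into $n$ groups of $P$ cells. The vertex sets of these groups are the blocks.

\medskip
Put $M(u,v)=\mu(u,v)/\nu(u)$. By \eqref{eq:normal} and \eqref{eq:nu}, the rows of $M$ sum to at most $1$, and every vertex $x$ of type $u$ satisfies
\begin{equation}\label{eq:degree}
\sum_{y\text{ of type }v}\pi_{xy}\le K\cdot M(u,v),\qquad\sum_y\pi_{xy}\le K,\qquad\max_y\pi_{xy}\le\frac{4K|\U|}{N}\le1.
\end{equation}

\subsection{The yes-case}

\begin{lemma}\label{lem:yes}
In the yes-case, the first statement of Theorem~\ref{thm:gap} holds with probability at least $9/10$.
\end{lemma}

\begin{proof}
Write $w(u,v)=W(u\sigma(u),v\sigma(v))$, so that $\sum_{u,v}w(u,v)\ge D^{-3}$. Start with $Y=\U$, and repeatedly remove a variable $u$ with $\sum_{v\in Y}w(u,v)<D^{-3}\nu(u)/4$. Each removal lowers $\sum_{u,v\in Y}w(u,v)$ by less than $D^{-3}\nu(u)/2$. So at the end this sum is at least $D^{-3}/2$. It is also at most $\nu(Y)$, by \eqref{eq:normal} and \eqref{eq:nu}. Hence $\nu(Y)\ge D^{-3}/2$.

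For each $v\in Y$, fix $\lceil D^{-7}N_v\rceil$ cells of type $v$ and put their vertices with label $\sigma(v)$ into $A$. Then $|A|\le n/D^3+|\U|\le n/D^2$.

Consider one block. It contains no cell with type in $Y$ with probability at most $(1-\nu(Y))^P\le e^{-D/2}$. Otherwise take its first such cell, say of type $u$, and let $x$ be the vertex of that cell with label $\sigma(u)$. The number of $H_0$-neighbors of $x$ in $A$ is a sum of independent indicators with mean at least
\[
\frac{D^{-7}K}{\nu(u)}\sum_{v\in Y}w(u,v)\ge\frac{D^4}{4}.
\]
By Chebyshev's inequality, it is below $D$ with probability at most $16/D^4$. By \eqref{eq:degree} and Markov's inequality, the probability that $x$ or one of its neighbors has degree above $K^3$ is at most $(K+K^2)/K^3$. Altogether, the block fails with probability at most $1/(10D^2)$. Markov's inequality for the number of failing blocks completes the proof.
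\end{proof}

\subsection{Forests in the random graph}

For the rest of this section we are in the no-case. Put
\[
L=R^{1/2-\eps/8},\qquad\theta=\frac{D^5}{L},\qquad\Lambda=\ln\frac1\theta,\qquad\xi=\frac{R^{\eps/4}}{KP}.
\]
As $D$ grows, $\ln D/\ln R$ tends to $0$. So for large $D$ we have
\begin{equation}\label{eq:params}
\Lambda\ge\frac{\ln R}{3},\qquad\ln\xi\ge\frac{\eps\ln R}{8},\qquad\ln(4\rho)\le\min\{(2+\eps)\Lambda,\ 2\ln R\}.
\end{equation}

We first measure how close a variable is to a set $B\subseteq\U$. Define
\[
\varphi_B=\sum_{j\ge0}2^{-j}M^j\one_B,\qquad g_B(u)=\ln\max\Bigl\{1,\frac{\varphi_B(u)}{\theta}\Bigr\}.
\]
We call $g_B(u)$ the \emph{height} of $u$. For a vertex $x$ of type $u$ we write $g_B(x)=g_B(u)$. Heights do not depend on the random choices.

\begin{lemma}\label{lem:height}
For every $B\subseteq\U$ the following hold.
\begin{itemize}
\item[(i)] Every $u\in B$ has $g_B(u)\ge\Lambda$.
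\item[(ii)] If $\nu(B)\le1/L$, then at most $2n/D$ blocks contain a vertex of positive height.
\item[(iii)] Every vertex $x$ satisfies $\sum_y\pi_{xy}\exp\bigl((g_B(y)-g_B(x))^+\bigr)\le4K$, where $z^+=\max\{z,0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because $\varphi_B\ge\one_B$.

For (ii), the symmetry of $\mu$ gives $\sum_u\nu(u)M(u,v)\le\nu(v)$. Hence $\sum_u\nu(u)\varphi_B(u)\le2\nu(B)\le2/L$. The number of cells whose type has $\varphi_B>\theta$ is therefore at most $2N/(L\theta)=2n/D$.

For (iii), note that $M\varphi_B\le2\varphi_B$. Thus, entrywise,
\[
Me^{g_B}\le M(1+\varphi_B/\theta)\le1+2\varphi_B/\theta\le3e^{g_B}.
\]
If $x$ has type $u$, then by \eqref{eq:degree} the sum in (iii) is at most $K\sum_vM(u,v)\bigl(1+e^{g_B(v)-g_B(u)}\bigr)\le4K$.
\end{proof}

We will count forests that may visit a vertex several times but use no edge twice.

\begin{definition}
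A \emph{pattern} is a rooted forest $T$ together with a map from its nodes to $V$, such that distinct roots map to distinct vertices and distinct edges map to distinct two-element sets. It \emph{occurs} if all these two-element sets are edges of $H_0$. We write $r(T)$ and $m(T)$ for its numbers of roots and edges, and $V(T)$ for the image of its nodes. The notation $(x,y)\in T$ ranges over the images of its parent--child pairs.
\end{definition}

Isomorphic patterns are identified. A pattern occurs with probability $\prod_{(x,y)\in T}\pi_{xy}$.

\begin{lemma}\label{lem:count}
Let $w_{xy}\ge0$ satisfy $\sum_yw_{xy}\le4K$ for all $x\in V$. Then, summing over all patterns,
\[
\sum_T(4\rho)^{-r(T)}(32K)^{-m(T)}\prod_{(x,y)\in T}w_{xy}\le4e^n.
\]
\end{lemma}

\begin{proof}
Fix $r$ and $m$. There are $\binom{\rho n}{r}\le\rho^rn^r/r!\le\rho^re^n$ choices for the images of the roots. The shape of the forest is given by the numbers of children in breadth-first order. These are $r+m$ nonnegative integers with sum $m$, so there are at most $2^{r+2m}$ shapes. For fixed roots and shape, sum the product over the images of the other nodes, starting at the leaves. This gives at most $(4K)^m$. So the pair $(r,m)$ contributes at most $2^{-r-m}e^n$, and we sum over $r,m\ge0$.
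\end{proof}

For a pattern $T$, define its \emph{budget} and its \emph{ascent} by
\[
\beta(T)=r(T)\ln(4\rho)+m(T)\ln(32K)+4n,\qquad\asc_B(T)=\sum_{(x,y)\in T}(g_B(y)-g_B(x))^+.
\]
Let $\ch(T)$ be its number of \emph{chords}, that is, of edges of $H_0$ that have both ends in $V(T)$ and are not images of edges of $T$. Call $T$ \emph{spread} if $V(T)$ has at most $LN_u$ vertices of type $u$, for every $u$.

\begin{lemma}\label{lem:events}
With probability at least $9/10$, all of the following hold.
\begin{itemize}
\item[(a)] $\asc_B(T)\le\beta(T)$ for every $B\subseteq\U$ and every occurring pattern $T$.
\item[(b)] $\ch(T)\ln\xi\le\beta(T)$ for every occurring spread pattern $T$.
\item[(c)] $H_0$ has at most $n/\ln R$ cycles of length at most $\ln R$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), fix $B$ and apply Lemma~\ref{lem:count} with $w_{xy}=\pi_{xy}\exp((g_B(y)-g_B(x))^+)$. This is allowed by Lemma~\ref{lem:height}(iii). We obtain
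\[
\mathbb{E}\Bigl[\sum_{T\text{ occurs}}e^{\asc_B(T)-\beta(T)}\Bigr]\le4e^{-3n}.
\]
A pattern that violates (a) contributes more than $1$ to this sum. So (a) fails for some $B$ with probability at most $2^{|\U|}\cdot4e^{-3n}$.

For (b), fix a spread pattern $T$. Let $h(u,a)$ be the number of vertices in $V(T)$ of type $u$ and label $a$, divided by $N_u$. Then $\|h\|\le L$. Since we are in the no-case,
\[
\mathbb{E}[\ch(T)]\le\sum_{x,y\in V(T)}\pi_{xy}=KN\cdot W(h)\le\frac{KPn\,L^2}{R}=\frac n\xi.
\]
The number $\ch(T)$ is a sum of independent indicators, so $\mathbb{E}[\xi^{\ch(T)}]\le\exp(\xi\,\mathbb{E}[\ch(T)])\le e^n$. It is also independent of the event that $T$ occurs. Lemma~\ref{lem:count} with $w=\pi$ now gives
\[
\mathbb{E}\Bigl[\sum_{T\text{ spread, occurs}}\xi^{\ch(T)}e^{-\beta(T)}\Bigr]\le4e^{-2n}.
\]
So (b) fails with probability at most $4e^{-2n}$.

For (c), by \eqref{eq:degree} the expected number of cycles of length $j$ is at most $RN\cdot K^{j-1}\cdot4K|\U|/N=4RK^j|\U|$. The sum over $j\le\ln R$ is $|\U|$ times a constant that does not depend on $n$. As $n/|\U|$ is sufficiently large, each of (a), (b) and (c) fails with probability at most $1/30$.
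\end{proof}

\subsection{The no-case}

\begin{lemma}\label{lem:no}
If (a), (b) and (c) of Lemma~\ref{lem:events} hold, then so does the second statement of Theorem~\ref{thm:gap}.
\end{lemma}

\begin{proof}
Let $Q$ and $F$ be given. Let $B$ be the set of variables $u$ such that $V(F)$ has more than $LN_u$ vertices of type $u$. Call a vertex \emph{heavy} if its type is in $B$, and \emph{light} otherwise. Since $|V(F)|\le2D^3n\le N$, we have $\nu(B)\le1/L$. We discard the blocks that contain a vertex of positive height $g_B$. By Lemma~\ref{lem:height}(ii), there are at most $2n/D\le\eps n$ of them. All vertices of $Q'$ have height $0$, so they are light by Lemma~\ref{lem:height}(i). For $x\in Q'\setminus V(F)$ we put $S_x=\{x\}$, which contributes nothing to \eqref{eq:isolate}.

Consider the subgraph of $(V(F),F)$ induced by the light vertices, and keep only its components that meet $Q'$. Let $r\le|Q|$ be their number. In each of them choose a spanning tree rooted at a vertex of $Q'$. Let $T_0$ be the resulting forest, and let $F_0$ be the set of non-tree edges of these components.

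\emph{There are few non-tree edges.}
A component with a cycle has more than $\ln R$ edges or contains a cycle of length at most $\ln R$. By (c), there are at most $(|F|+n)/\ln R$ components with a cycle. Their spanning trees form an occurring spread pattern, and every edge of $F_0$ is a chord of it. By (b) and \eqref{eq:params},
\begin{equation}\label{eq:chords}
|F_0|\ln\xi\le2(|F|+n)+|F|\ln(32K)+4n\le15|F|\ln D+6n.
\end{equation}

\emph{Few edges climb past a suitable height.}
Extend $T_0$ to a pattern $T$ as follows. For each edge $xy\in F$ with $x$ in $T_0$ and $y$ heavy, give $x$ a new child that maps to $y$. Then $T$ occurs, has $r$ roots and has at most $|F|$ edges. Every edge of $F$ incident with a vertex of $T_0$ lies in $F_0$ or is the image of an edge of $T$.

For $\tau\in(0,\Lambda)$, let $z(\tau)$ be the number of pairs $(x,y)\in T$ with $g_B(x)<\tau\le g_B(y)$. Then $\int_0^\Lambda z(\tau)\,d\tau\le\asc_B(T)$. By (a) and \eqref{eq:params}, we can fix $\tau\in(0,\Lambda)$ with
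\begin{equation}\label{eq:climb}
z(\tau)\le\frac{\beta(T)}{\Lambda}\le(2+\eps)r+\frac{15|F|\ln D+6n}{\Lambda}.
\end{equation}

\emph{Cutting the forest.}
Call a node of $T$ \emph{low} if its height is below $\tau$. The nodes in $Q'$ are low, and these include the roots. The added leaves are not low. Consider the components of the subforest induced by the low nodes, and keep those that meet $Q'$. Let $r'$ be their number. Exactly $r$ of them contain a root of $T$, so $r'\ge r$. At most $z(\tau)$ edges of $T$ leave these components towards a child, and exactly $r'-r$ leave towards a parent. Each such edge has only one low end.

A tree with $j\ge1$ vertices of $Q$ can be split, by deleting $j-1$ edges, into subtrees with exactly one vertex of $Q$ each. We do this in all $r'$ components and delete at most $|Q|-r'$ edges in total. For $x\in Q'\cap V(F)$, let $S_x$ be the vertex set of the subtree containing $x$. The sets $S_x$ are pairwise disjoint, and $S_x\cap Q=\{x\}$. Each deleted edge and each edge of $F_0$ leaves at most two of them. Therefore
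\[
\sum_{x\in Q'}|\delta_F(S_x)|\le2(|Q|-r')+z(\tau)+(r'-r)+2|F_0|\le2|Q|-2r+z(\tau)+2|F_0|.
\]
By \eqref{eq:params}, \eqref{eq:chords}, \eqref{eq:climb} and $r\le|Q|$, the right-hand side is at most
\[
(2+\eps)|Q|+\Bigl(3+\frac{16}{\eps}\Bigr)\frac{15|F|\ln D+6n}{\ln R}.
\]
Since $\ln R\ge(300/\eps)D\ln D$ and $D$ is large, the last term is at most $|F|/D+\eps n$.
\end{proof}

Construction~1 runs in polynomial time because $D$ and $\eps$ are constants. So Lemmas~\ref{lem:yes}, \ref{lem:events} and~\ref{lem:no} prove Theorem~\ref{thm:gap}.

\section{Hardness of Approximation for Constant $p$ and $q$}
\label{sec:hardness}

Throughout this section, $k=q+1$. Both reductions turn the graph $H$ into an instance whose optimum is small in the yes-case and large in the no-case. An algorithm with ratio below this gap would give $\NP\subseteq\BPP$, and hence $\NP=\RP$.

In the yes-case, call an index $i$ \emph{good} if $V_i$ contains a vertex $x_i$ with at least $D$ neighbors in $A$. For the other indices, let $x_i\in V_i$ be arbitrary. Let $A^+$ consist of $A$ and the vertices $x_i$ with $i$ not good. Then $|A^+|\le2n/D^2$.

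\subsection{$(p,q)$-Flexible Network Design}

\noindent
\textbf{Construction 2.\ }
Take $H$ from Theorem~\ref{thm:gap}. Its edges are unsafe and cost $1/D$ each. Add a root $s$, terminals $t_1,\dots,t_n$ and the following safe edges:
\begin{itemize}
\item a \emph{label edge} $t_ix$ of cost $1$, for each $i$ and each $x\in V_i$;
\item a \emph{root edge} $xs$ of cost $k$, for each $x\in V$;
\item $p-1$ parallel \emph{base edges} $t_is$ of cost $1/D$ each, for each $i$.
\end{itemize}

\thmfnd*

\begin{proof}
We apply Theorem~\ref{thm:gap} with a small $\eta>0$ in place of $\eps$, and with $D$ large in terms of $\eta$, $p$ and $q'$.

In the yes-case, buy all base edges, all label edges $t_ix_i$ and the root edges at $A^+$. For each good $i$, also buy $q'+1$ edges from $x_i$ to $A$. The cost is at most
\[
\Bigl(1+\frac{p+q'}{D}+\frac{2k}{D^2}\Bigr)n\le(1+\eta)n.
\]
Let $S$ contain $t_i$ but not $s$, and suppose that fewer than $p$ bought safe edges leave $S$. These edges are then exactly the base edges of $t_i$. Hence $x_i\in S$ and $S\cap A^+=\emptyset$. So $i$ is good, and $q'+1$ bought unsafe edges leave $S$ as well. By Proposition~\ref{prop:cut}, the solution is feasible for $(p,q')$-FND.

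In the no-case, let $X$ be feasible for $(p,q)$-FND. We claim that
\begin{equation}\label{eq:fnd}
(2+\eta)\,c(X)\ge\bigl(k-(k+1)\eta\bigr)n.
\end{equation}
We may assume $c(X)\le kn$. Let $F=X\cap E_H$, so that $|F|\le kDn\le D^3n$. Suppose $X$ has $n_1$ label edges and $n_2$ root edges. Let $Q$ be the set of their endpoints in $V$, so that $|Q|\le n_1+n_2$. Apply Theorem~\ref{thm:gap} to $Q$ and $F$.

Call $i$ \emph{regular} if $V_i$ is not discarded and $X$ has no root edge at $V_i$. At least $(1-\eta)n-n_2$ indices are regular. For regular $i$, put $U_i=\bigcup_{x\in Q\cap V_i}S_x$. Then $U_i\cap Q=V_i\cap Q$. So no label edge or root edge of $X$ leaves $U_i\cup\{t_i\}$, and at most $p-1$ base edges do. Proposition~\ref{prop:cut} forces $|\delta_F(U_i)|\ge k$. Summing over the regular indices and using \eqref{eq:isolate}, we get
\[
k\bigl((1-\eta)n-n_2\bigr)\le(2+\eta)(n_1+n_2)+\frac{|F|}{D}+\eta n.
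\]
Now \eqref{eq:fnd} follows, because $c(X)\ge n_1+kn_2+|F|/D$ and $k+2+\eta\le(2+\eta)k$.

The gap between the two cases is at least $\frac{k-(k+1)\eta}{(2+\eta)(1+\eta)}$, which exceeds $k/2-\eps$ for small $\eta$.
\end{proof}

\subsection{$(p,q)$-Steiner-Connectivity Preservation}

Construction~2 fails for SCP, because the unused label edges alone give each terminal a large degree. We therefore replace the vertices of large degree by binary trees. Protecting $j$ edges in such trees exposes only $\bigO(j)$ further edges. Choosing a label now costs about $\log\rho$, and this is where we need the bound $\rho=D^{\bigO(D)}$.

Let $q$ be large. Let $D$ be the largest integer with $D^2\lceil42\log_2D\rceil\le k$, and put
\[
d=\lceil42\log_2D\rceil,\qquad\Gamma=Dd,\qquad\ell=\lceil k/D\rceil.
\]
Then $D=\Theta(\sqrt{q/\log q})$, $D\Gamma\le k\le2D\Gamma$ and $\ell\le2k/D\le4\Gamma$.

\medskip\noindent
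\textbf{Construction 3.\ }
Take $H$ from Theorem~\ref{thm:gap} with this $D$ and $\eps=1/4$. Create a root $s$ and the following parts.
\begin{itemize}
\item For each $i$, a complete binary tree of depth $\lceil\log_2\rho\rceil=\bigO(\Gamma)$, rooted at the terminal $t_i$. For each $x\in V$, a complete binary tree of depth $d$, rooted at $x$. All tree edges cost $1$.
\item For each $x\in V_i$, a \emph{label edge} of cost $\Gamma$ from $x$ to its own leaf in the tree of $t_i$, and a \emph{root edge} $xs$ of cost $k$.
\item For each edge $xy\in E_H$, two \emph{ports} $z_{xy}$ and $z_{yx}$, joined by a \emph{bundle} of $\ell$ parallel edges of cost $kn$ each. A \emph{port edge} of cost $d$ joins $z_{xy}$ to its own leaf in the tree of $x$. We call $z_{xy}$ a port of $x$. Likewise, $z_{yx}$ is attached to the tree of $y$.
\item For each $i$, $p-1$ parallel \emph{base edges} $t_is$ of cost $1/p$ each.
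\end{itemize}
There are enough leaves, since $H$ has maximum degree at most $2^d$. Apart from bundle edges and base edges, every vertex other than $s$ is incident with at most four edges.

\thmscp*

\begin{proof}
In the yes-case, protect all base edges and the root edges at $A^+$. For each $i$, protect the label edge of $x_i$ and the tree path from $t_i$ to that edge. For each good $i$, choose $D$ neighbors $y\in A$ of $x_i$. For each of them, protect the paths of tree and port edges from $x_i$ to $z_{x_iy}$ and from $y$ to $z_{yx_i}$. The total cost is at most
\[
n\bigl(1+\Gamma+\lceil\log_2\rho\rceil+4dD\bigr)+\frac{2nk}{D^2}=\bigO(\Gamma n)=\bigO(kn/D).
\]
Let $S$ contain $t_i$ but not $s$, and suppose that fewer than $p$ protected edges leave $S$. These edges are then exactly the base edges of $t_i$. As before, $x_i\in S$ and $S\cap A^+=\emptyset$, so $i$ is good. For each of the $D$ chosen neighbors $y$, the set $S$ contains $z_{x_iy}$ but not $z_{yx_i}$. So at least $p-1+D\ell\ge p+q$ edges leave $S$. By Proposition~\ref{prop:cut}, the solution is feasible.

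In the no-case, we show that every feasible $X$ has $c(X)\ge kn/60$. We may assume $c(X)<kn$, so $X$ has no bundle edge. Let $Q$ be the set of $x\in V$ whose label edge or root edge is in $X$. Let $F$ be the set of edges of $H$ both of whose port edges are in $X$. Then
\[
|Q|\le\frac{c(X)}{\Gamma}\qquad\text{and}\qquad|F|\le\frac{c(X)}{d}\le2D^2n\le D^3n.
\]
Apply Theorem~\ref{thm:gap} to $Q$ and $F$, and define the regular indices and the sets $U_i$ as in the previous proof. At least $3n/4-c(X)/k$ indices are regular. The sets $U_i$ are pairwise disjoint, and $U_i\cap Q=V_i\cap Q$.

Fix a regular $i$. Its \emph{region} consists of the tree of $t_i$ together with the trees and ports of all $x\in U_i$. Let $C_i$ consist of $t_i$ and all vertices of the region that are incident with $X$. No tree edge or port edge leaves the region. A protected label edge with one end in the region belongs to a vertex of $Q\cap V_i$, so its other end is in the region too. No protected root edge meets the region, since $i$ is regular. Hence the only protected edges that leave $C_i$ are base edges.

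Obtain $C_i'$ from $C_i$ by adding the port $z_{yx}$ whenever $z_{xy}\in C_i$ and $xy\notin F$. In this situation the port edge of $z_{xy}$ is protected, so that of $z_{yx}$ is not. The added ports are therefore not incident with $X$, and at most $p-1$ protected edges leave $C_i'$. By Proposition~\ref{prop:cut}, at least $k$ edges other than base edges leave $C_i'$.

We now count these edges. If a bundle leaves $C_i'$, then its inner port $z_{xy}$ lies in $C_i$, and $xy\in F$. Moreover $y\notin U_i$, since otherwise $z_{yx}\in C_i$. So at most $|\delta_F(U_i)|$ bundles leave $C_i'$. The remaining edges number at most $4|C_i'|\le8|C_i|$. Thus
\[
k\le\ell\,|\delta_F(U_i)|+8|C_i|.
\]
The regions are disjoint, and every edge other than a base edge costs at least $1$. So $\sum_i|C_i|\le n+2c(X)$. Summing over the regular indices and using \eqref{eq:isolate}, we get
\[
\frac34kn-c(X)\le\ell\Bigl(\frac94\cdot\frac{c(X)}{\Gamma}+\frac{c(X)}{\Gamma}+\frac n4\Bigr)+8n+16c(X)\le29c(X)+\frac{kn}{4}.
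\]
The last step uses $\ell\le4\Gamma$, and $\ell/4+8\le k/4$ for large $q$. Hence $c(X)\ge kn/60$.

The gap between the two cases is $\Omega(D)=\Omega(\sqrt{q/\log q})$, with a constant that does not depend on $p$.
\end{proof}

\section{Conclusion}

With general terminal pairs, non-uniform failures force the approximation ratio to grow polynomially with the number of failures. For $(1,q)$-Flexible Network Design and for Capacitated SND, the direct reduction to Jain's algorithm is optimal up to a factor of $4$. Several questions remain. The exact constant between $k/2$ and $2k$ is open, as is a derandomization of our reductions. Our bounds do not grow with $p$, and we do not know whether the ratio for $(p,q)$-FND with fixed $p$ and $q$ has to. Finally, for $(1,q)$-Steiner-Connectivity Preservation the best ratio lies between $\Omega(\sqrt{q/\log q})$ and $q$. An $o(q)$-approximation would show that protecting an existing network is strictly easier than building one.

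\begin{thebibliography}{99}

\bibitem{ALVK}
W.~Abbas, A.~Laszka, Y.~Vorobeychik, and X.~Koutsoukos.
\newblock Improving network connectivity using trusted nodes and edges.
\newblock In {\em American Control Conference}, pages 328--333, 2017.

\bibitem{AHM}
D.~Adjiashvili, F.~Hommelsheim, and M.~M\"uhlenthaler.
\newblock Flexible graph connectivity.
\newblock {\em Math. Program.}, 192(1):409--441, 2022.

\bibitem{AHMS}
D.~Adjiashvili, F.~Hommelsheim, M.~M\"uhlenthaler, and O.~Schaudt.
\newblock Fault-tolerant edge-disjoint $s$-$t$ paths -- beyond uniform faults.
\newblock In {\em SWAT}, pages 5:1--5:19, 2022.

\bibitem{And}
M.~Andrews.
\newblock Hardness of buy-at-bulk network design.
\newblock In {\em FOCS}, 2004.

\bibitem{AENYZ}
S.~Assadi, E.~Emamjomeh-Zadeh, A.~Norouzi-Fard, S.~Yazdanbod, and H.~Zarrabi-Zadeh.
\newblock The minimum vulnerability problem.
\newblock {\em Algorithmica}, 70(4):718--731, 2014.

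\bibitem{BCGI}
I.~Bansal, J.~Cheriyan, L.~Grout, and S.~Ibrahimpur.
\newblock Improved approximation algorithms by generalizing the primal-dual method beyond uncrossable functions.
\newblock {\em Algorithmica}, 86(8):2575--2604, 2024.

\bibitem{BCKS}
I.~Bansal, J.~Cheriyan, S.~Khanna, and M.~Simmons.
\newblock Improved approximation algorithms for capacitated network design and flexible graph connectivity.
\newblock In {\em ICALP}, 2025.

\bibitem{BD}
D.~Bienstock and N.~Diaz.
\newblock Blocking small cuts in a network, and related problems.
\newblock {\em SIAM J. Comput.}, 22(3):482--499, 1993.

\bibitem{BCHI}
S.~Boyd, J.~Cheriyan, A.~Haddadan, and S.~Ibrahimpur.
\newblock Approximation algorithms for flexible graph connectivity.
\newblock {\em Math. Program.}, 204(1):493--516, 2024.

\bibitem{CCKK}
D.~Chakrabarty, C.~Chekuri, S.~Khanna, and N.~Korula.
\newblock Approximability of capacitated network design.
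\newblock {\em Algorithmica}, 72(2):493--514, 2015.

\bibitem{CKLN}
D.~Chakrabarty, R.~Krishnaswamy, S.~Li, and S.~Narayanan.
\newblock Capacitated network design on undirected graphs.
\newblock In {\em APPROX/RANDOM}, 2013.

\bibitem{CJ}
C.~Chekuri and R.~Jain.
\newblock Approximation algorithms for network design in non-uniform fault models.
\newblock arXiv:2403.15547, 2024. Preliminary version in {\em ICALP} 2023.

\bibitem{DKR}
M.~Dinitz, G.~Kortsarz, and R.~Raz.
\newblock Label cover instances with large girth and the hardness of approximating basic $k$-spanner.
\newblock {\em ACM Trans. Algorithms}, 12(2), 2016.

\bibitem{HLMZ}
F.~Hommelsheim, Z.~Liu, N.~Megow, and G.~Zhang.
\newblock Protecting the connectivity of a graph under non-uniform edge failures.
\newblock arXiv:2501.04540, 2025.

\bibitem{IV}
S.~Ibrahimpur and L.~A. V\'egh.
\newblock An $O(\log n)$-approximation algorithm for $(p,q)$-flexible graph connectivity via independent rounding.
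\newblock arXiv:2501.12549, 2025.

\bibitem{Jain}
K.~Jain.
\newblock A factor 2 approximation algorithm for the generalized Steiner network problem.
\newblock {\em Combinatorica}, 21(1):39--60, 2001.

\bibitem{KKMO}
S.~Khot, G.~Kindler, E.~Mossel, and R.~O'Donnell.
\newblock Optimal inapproximability results for MAX-CUT and other 2-variable CSPs?
\newblock {\em SIAM J. Comput.}, 37(1):319--357, 2007.

\bibitem{KMS}
S.~Khot, D.~Minzer, and M.~Safra.
\newblock Pseudorandom sets in Grassmann graph have near-perfect expansion.
\newblock {\em Ann. of Math.}, 198(1):1--92, 2023.

\bibitem{Lae}
B.~Laekhanukit.
\newblock Parameters of two-prover-one-round game and the hardness of connectivity problems.
\newblock In {\em SODA}, 2014.

\bibitem{LM}
E.~Lee and P.~Manurangsi.
\newblock Hardness of approximating bounded-degree Max 2-CSP and independent set on $k$-claw-free graphs.
\newblock In {\em ITCS}, 2024. arXiv:2309.04099.

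\bibitem{MNT}
P.~Manurangsi, P.~Nakkiran, and L.~Trevisan.
\newblock Near-optimal UGC-hardness of approximating Max $k$-CSP$_R$.
\newblock In {\em APPROX/RANDOM}, 2016. Cited from arXiv:1511.06558.

\bibitem{MZ}
D.~Minzer and K.~Z. Zheng.
\newblock Near optimal alphabet-soundness tradeoff PCPs.
\newblock In {\em STOC}, 2024. arXiv:2404.07441.

\bibitem{OSZ}
M.~T. Omran, J.-R. Sack, and H.~Zarrabi-Zadeh.
\newblock Finding paths with minimum shared edges.
\newblock {\em J. Comb. Optim.}, 26(4):709--722, 2013.

\bibitem{ZTX}
J.~Zhao, B.~Tao, and M.~Xiao.
\newblock Exact algorithms for capacitated $(p,q)$-flexible $s$--$t$ connectivity with nonlinear costs and multiple budgets.
\newblock arXiv:2612.36151, 2026.

\end{thebibliography}

\end{document}
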